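\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\der}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ad}{ad}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Monge-Amp\`ere mass of convex functions in CC-spaces]
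{\bf The Monge-Amp\`ere mass of convex functions in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when convex functions with respect to $m$ independent H\"ormander vector fields of $\R^n$ have locally bounded Monge-Amp\`ere mass. This holds near generic points if $n-m\le1$ and it fails near every point if $n-m\ge2$, even in step two. In particular, the only Carnot groups with a Monge-Amp\`ere measure are the Euclidean spaces and their products with one Heisenberg group. We also show that Aleksandrov's estimate survives in every corank, if the mass is replaced by a higher norm of the determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns second order estimates for convex functions in Carnot-Carath\'eodory spaces. Such a space is given by a family $\cX=\{X_1,\ldots,X_m\}$ of smooth vector fields of $\R^n$ that satisfy the H\"ormander condition. We assume that $m\ge2$ and that the vector fields are linearly independent at every point, and we call $n-m$ the {\em corank} of $\cX$. The basic examples are the generators of a Carnot group. Following Bardi and Dragoni \cite{BD}, a function is {\em $\cX$-convex} if it is convex along the integral curves of all constant linear combinations of the $X_i$. For a function of class $C^2$ this means that the {\em horizontal Hessian}
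\[
\nabla_\cX^2u=\Big(\frac{X_iX_ju+X_jX_iu}{2}\Big)_{i,j=1,\ldots,m}
\]
is nonnegative.

Convexity was brought to Carnot groups by Danielli, Garofalo and Nhieu \cite{DGN} and by Lu, Manfredi and Stroffolini \cite{LMS}, with a view to a theory of the Monge-Amp\`ere operator $\det\nabla^2_\cX u$ and of the related maximum principles. The first order theory turned out to be the same as the Euclidean one. In fact, Magnani and Scienza \cite{MS} proved for arbitrary H\"ormander vector fields that a convex function and its horizontal gradient are locally bounded by the $L^1$-norm of the function. The second order counterpart of their theorem is the estimate
\begin{equation}\label{mass}
\int_K\det\nabla_\cX^2u\,dx\le C\Big(\int_\Omega|u|\,dx\Big)^m
\end{equation}
for all smooth $\cX$-convex functions on $\Omega$, where $K\subset\Omega$ is compact and $C$ is independent of $u$.

In Euclidean space \eqref{mass} follows from the gradient bound, and it is the starting point of Aleksandrov's theory, see \cite{Gut}. Let us call {\em Monge-Amp\`ere measure} on $\Omega$ any map $u\mapsto\mu[u]$ from continuous $\cX$-convex functions to Radon measures, that turns locally uniform convergence into weak convergence and satisfies $\mu[u]\ge\det\nabla^2_\cX u\,dx$ for smooth $u$. The inequality leaves room for additional terms containing commutators.

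Guti\'errez and Montanari \cite{GM1} constructed such a measure on the first Heisenberg group $\He^1$, using the operator $\det\nabla^2_\cX u+\frac34([X_1,X_2]u)^2$. Garofalo and Tournier \cite{GT} treated $\He^2$. They also found a monotonicity formula on the Engel group, where one of the additional terms has no sign. Trudinger and Zhang \cite{TZ} covered all Heisenberg groups $\He^l$. For the second elementary symmetric function of $\nabla^2_\cX u$, the analogue of \eqref{mass} holds in all groups of step two, \cite{GM2}, \cite{DGNT}, \cite{Tru}. To our knowledge, \eqref{mass} had not been decided in any space of corank larger than one. Our main result shows that it fails in all of them.

We say that a smooth function is {\em strictly convex} if $\nabla_\cX^2u>0$, and we denote by $\lambda(A)$ the least eigenvalue of a symmetric matrix $A$.

\begin{The}\label{Thm:main}
Let $\cX=\{X_1,\ldots,X_m\}$ be pointwise independent H\"ormander vector fields of $\R^n$.
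\begin{enumerate}
\item If $n-m\le1$, then there is a dense open set $\Omega_0\subset\R^n$ such that \eqref{mass} holds whenever $\Omega\subset\Omega_0$. For Carnot groups and for contact structures $\Omega_0=\R^n$.
\item Let $n-m\ge2$, let $u_0$ be strictly convex on $\Omega$ and let $U\Subset\Omega$ be open and nonempty. Then there is $0<p<m$ such that, for every $\ep>0$, we can find strictly convex functions $u_j$ on $\Omega$, equal to $u_0$ outside $U$, with
\[
|u_j-u_0|+|\nabla_\cX u_j-\nabla_\cX u_0|\le\ep\quad\mbox{and}\quad
\int_U\lambda(\nabla^2_\cX u_j)^p\,dx\to\infty .
\]
They converge uniformly to an $\cX$-convex function $u$, smooth outside a compact negligible set, such that $\lambda(\nabla_\cX^2u)\notin L^p(U)$.
\end{enumerate}
\end{The}

The function $|\cdot-x|^2$ is strictly convex near $x$, and $\det A\ge\lambda(A)^m$ for $A\ge0$. Hence in corank at least two \eqref{mass} fails on all small neighbourhoods of every point. It fails even if the determinant is replaced by a suitable power smaller than one. For groups we obtain a complete classification.

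\begin{Cor}\label{Cor:groups}
For a Carnot group $\G$ the following conditions are equivalent.
\begin{enumerate}
\item The estimate \eqref{mass} holds on all bounded open sets.
\item Every bounded open set has a Monge-Amp\`ere measure.
\item $\G$ is either abelian or isomorphic to $\He^l\times\R^d$, with $l\ge1$ and $d\ge0$.
\end{enumerate}
\end{Cor}

Thus the decisive quantity is the corank, rather than the step. For instance, there is no Monge-Amp\`ere measure on $\He^1\times\He^1$ or on the quaternionic Heisenberg groups.

The proof of the negative part has three steps. We first look for one compactly supported perturbation of a quadratic function that keeps convexity and increases the total mass. On the Engel group a small perturbation is enough, because of the term without sign in \cite{GT}. In step two small perturbations do not help, but we find a large one on a group of dimension five. We then show that every Carnot group of corank at least two inherits one of these two examples. Finally, we move almost all the mass to a set where the Hessian is close to a multiple of the initial one, so that the gain can be repeated indefinitely. This last step is in the spirit of the staircase laminates of Faraco \cite{Far}.

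Theorem~\ref{Thm:main} also marks the limits of the theory of Hessian measures for noncommuting vector fields. Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues. Trudinger \cite{Tru} proved the estimate
\begin{equation}\label{massk}
\int_K\sigma_k(\nabla_\cX^2u)\,dx\le C\Big(\int_\Omega|u|\,dx\Big)^k
\end{equation}
for $k$-convex functions, along with a weak continuity theorem, when both $k$ and the step are equal to two. Neither restriction can be removed, even for convex functions.

\begin{Cor}\label{Cor:hessian}
Let $\Omega$ be a bounded open set of the free Carnot group of rank $m$ and step $s\ge2$, let $K\subset\Omega$ be compact with nonempty interior and let $2\le k\le m$. Then \eqref{massk} holds for smooth convex functions if and only if $k=s=2$.
\end{Cor}

The main purpose of the Monge-Amp\`ere measure was to reach Aleksandrov's estimate, that bounds a function by the determinant of its Hessian. On groups of Heisenberg type the integral of the determinant does not suffice, \cite{DGN2}. The estimates of \cite{GM1} and \cite{GT} contain in addition the vertical derivative, and that of \cite{BCK} uses the horizontal normal mapping. Our second theorem shows that a higher norm of the determinant suffices, also in the spaces where no Monge-Amp\`ere measure exists. We denote by $B_{x,r}$ the Carnot-Carath\'eodory balls.

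\begin{The}\label{Thm:Alek}
Let $\cX$ be as in Theorem~\ref{Thm:main} and let the commutators of length at most $s$ span $\R^n$ on a compact set $K$. There are $q\ge1$, only depending on $m$ and $s$, and $C,R>0$ with the following property. If $x\in K$, $0<r<R$, $\Omega\subset B_{x,r}$ is open and $u\in C^2(\Omega)\cap C(\overline\Omega)$ is nonnegative on $\der\Omega$, then
\begin{equation}\label{alek}
\sup_\Omega u^-\le C\,r^2\bigg(\frac1{|B_{x,r}|}\int_{\{u<0,\ \nabla^2_\cX u\ge0\}}(\det\nabla^2_\cX u)^q\,dy\bigg)^{1/(mq)}.
\end{equation}
\end{The}

This gives a maximum principle for non-divergence operators with no bound on the ellipticity. It also gives a stability estimate with integrable data for the subelliptic Monge-Amp\`ere equation of \cite{DGN} and \cite{BM}, analogous to Ko{\l}odziej's estimate in the complex case \cite{Kol}, see Corollary~\ref{Cor:ABP}.

For the proof we construct a bounded convex function with large determinant, one scale at a time, using at each scale the geometry defined by the Hessian obtained so far. The idea of such successive corrections goes back to Uchiyama's proof of the Fefferman-Stein decomposition \cite{Uch}. Their total effect is measured by an entropy. Functionals of entropy type were recently used, in a different way, by Hao and Zhang \cite{HZ} for kinetic equations with uniformly elliptic diffusion.

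We do not determine the best exponents $p$ and $q$. We also leave open \eqref{mass} at the exceptional points of a structure of corank one, such as the points of a Martinet surface.

Section~\ref{Sect:notions} fixes the notation and recalls two known theorems. Section~\ref{Sect:gain} produces the gain of mass, and Section~\ref{Sect:infinite} iterates it. Section~\ref{Sect:one} treats corank one and completes the proofs of Theorem~\ref{Thm:main} and of its corollaries. The last three sections, independent of the previous three, contain the proof of Theorem~\ref{Thm:Alek}.

\section{Notation and known facts}\label{Sect:notions}

For any finite family $\cY$ of smooth vector fields, possibly dependent, we write $\nabla_\cY u=(Y_iu)$ and define $\nabla^2_\cY u$ as above. If $S$ is a constant matrix and $\cY^S$ is the family $Y_i^S=\sum_kS_{ki}Y_k$, then
\begin{equation}\label{change}
\nabla^2_{\cY^S}u=S^T\,\nabla^2_\cY u\;S .
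\end{equation}
The symbol $|\cdot|$ stands for the Euclidean norm of vectors, the operator norm of matrices and the Lebesgue measure of sets. This measure is locally doubling with respect to the balls $B_{x,r}$, \cite{NSW}.

A {\em Carnot group} is a simply connected Lie group whose Lie algebra has a stratification $V_1\oplus\cdots\oplus V_s$. Its rank is $\dim V_1$, and its {\em generators} are a basis of $V_1$, seen as left invariant vector fields. In exponential coordinates the Lebesgue measure is a Haar measure and the generators are divergence free.

We need the following consequence of Theorem~1.1 of \cite{MS}.

\begin{The}\label{Thm:MS}
If $K\subset\Omega$ is compact, then there is $C>0$ such that all smooth $\cX$-convex functions on $\Omega$ satisfy $\sup_K(|u|+|\nabla_\cX u|)\le C\int_\Omega|u|\,dx$.
\end{The}

A point $x_0$ is {\em regular} if, for every $j$, the span of the commutators of length at most $j$ has constant dimension near $x_0$. Regular points form a dense open set. Near such a point we complete $X_1,\ldots,X_m$ to a frame $X_1,\ldots,X_n$ of commutators adapted to these spans, of lengths $\ell_1,\ldots,\ell_n$, and we set
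\[
\Psi_{x,t}(\xi)=\exp\Big(\sum_{i=1}^nt^{\ell_i}\xi_iX_i\Big)(x).
\]
The next statement is the nilpotent approximation at regular points, joined with the ball-box theorem, see \cite{Bel} and Chapter~2 of \cite{Jean}.

\begin{The}\label{Thm:tangent}
Let $x_0$ be regular. As $(x,t)\to(x_0,0^+)$, the vector fields $\Psi_{x,t}^*(tX_i)$, $1\le i\le m$, converge in $C^\infty_{loc}(\R^n)$ to the generators of a Carnot group of dimension $n$ and rank $m$, in exponential coordinates. Let $D$ be the Euclidean unit ball. The ratio between the maximum and the minimum on $\overline D$ of the Jacobian of $\Psi_{x,t}$ tends to one, and $B_{x,t/C}\subset\Psi_{x,t}(\overline D)\subset B_{x,Ct}$ for $(x,t)$ close to $(x_0,0)$.
\end{The}

\section{Gain of mass in Carnot groups}\label{Sect:gain}

\begin{Def}\rm
A family $\cY$ of smooth vector fields of $\R^d$ {\em gains mass} if there are a constant matrix $A>0$ and $\psi\in C_c^\infty(\R^d)$ such that
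\[
A+\nabla^2_\cY\psi>0\quad\mbox{and}\quad\int_{\R^d}\big(\det(A+\nabla^2_\cY\psi)-\det A\big)>0.
\]
By \eqref{change}, for a Carnot group this property does not depend on the generators.
\end{Def}

\begin{Lem}\label{model1}
The family $\cY=\{\der_x,\ (1-x^2/2)\,\der_y\}$ of $\R^2$ gains mass.
\end{Lem}

\begin{proof}
Let $V=1-x^2/2$ and $\psi=a(x)\phi(y)$, with $a,\phi\in C_c^\infty(\R)$. The trace of $\nabla^2_\cY\psi$ has integral zero, and
\[
\det\nabla^2_\cY\psi=V^2aa''\phi\phi''-\big(Va'+\tfrac12V'a\big)^2\phi'^2 .
\]
Integrating by parts in both variables, we get
\[
\int\big(\det(I+\nabla^2_\cY\psi)-1\big)=-\int\big(\tfrac34V'^2+\tfrac12VV''\big)a^2\phi'^2=\int\big(\tfrac12-x^2\big)a^2\phi'^2 .
\]
It suffices to take $\psi\ne0$ small in $C^2$, with $a$ supported in $(-1/2,1/2)$.
\end{proof}

The next example is responsible for the failure of \eqref{mass} in step two. Its quadratic term is negative, but the cubic term prevails before convexity is lost.

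\begin{Lem}\label{model2}
The family $\cY=\{\der_x,\ x\,\der_{y_1},\ x\,\der_{y_2}\}$ of $\R^3$ gains mass.
\end{Lem}

\begin{proof}
Let $\psi=a(x)\phi(y)$, with $a\in C_c^\infty(\R)$ and $\phi\in C_c^\infty(\R^2)$. Setting $b=xa'+a/2$, we have
\[
I+\nabla^2_\cY\psi=\begin{pmatrix}1+a''\phi& b\,D\phi^T\\ b\,D\phi& M\end{pmatrix},\qquad M=I+x^2a\,D^2\phi .
\]
The determinant of this matrix is $(1+a''\phi)\det M-b^2\langle(\cof M)D\phi,D\phi\rangle$. We define
\[
P_2=\int|D\phi|^2dy,\qquad P_3=-\int\langle(\cof D^2\phi)D\phi,D\phi\rangle\,dy=2\int\phi\det D^2\phi\,dy,
\]
where the last equality holds because $\cof D^2\phi$ is divergence free. Since $\det M=1+x^2a\,\Delta\phi+x^4a^2\det D^2\phi$, we have $\int(\det M-1)\,dy=0$ and
\begin{gather*}
\int\phi\det M\,dy=\int\phi\,dy-x^2aP_2+\tfrac12x^4a^2P_3,\\
\int\langle(\cof M)D\phi,D\phi\rangle\,dy=P_2-x^2aP_3 .
\end{gather*}
Taking into account that $\int a''dx=0$, the integral $\gamma$ of $\det(I+\nabla^2_\cY\psi)-1$ is
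\[
\gamma=-P_2\int(x^2aa''+b^2)\,dx+\frac{P_3}2\int(x^4a^2a''+2x^2ab^2)\,dx .
\]
The two integrands are equal to
\[
\tfrac12x^2(a^2)''+\tfrac12x(a^2)'+\tfrac14a^2\quad\mbox{and}\quad
\tfrac13x^4(a^3)''+\tfrac23x^3(a^3)'+\tfrac12x^2a^3,
\]
respectively. An integration by parts yields
\begin{equation}\label{gamma}
\gamma=\frac14\int a^2\,(5x^2a\,P_3-3P_2)\,dx .
\end{equation}

Let $\chi\in C_c^\infty((1,2))$ satisfy $0\le\chi\le4/5$. Let $h$ be smooth and nonincreasing on $[0,\infty)$, equal to one near the origin and to zero on $[1,\infty)$. We take $a=\chi/x^2$, and we let $\phi$ be the compactly supported radial function with $D\phi(y)=-h(|y|/\ep)\,y$. The tangential eigenvalue of $D^2\phi$ is $-h(|y|/\ep)$ and the radial one is not smaller. It follows that $M\ge I/5$ and $P_3=\int h(|y|/\ep)^3|y|^2dy$. Thus \eqref{gamma} becomes
\[
\gamma=\frac{\ep^4}4\iint a(x)^2\,h(|y|)^2\,|y|^2\,\big(5\chi(x)h(|y|)-3\big)\,dx\,dy .
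\]
This is positive if $\chi$ and $h$ are close in $L^1$ to $\frac45{\bf 1}_{(1,2)}$ and ${\bf 1}_{[0,1)}$. We fix such functions. Since $\phi=O(\ep^2)$, $D\phi=O(\ep)$ and $M\ge I/5$, the matrix $I+\nabla^2_\cY\psi$ is positive definite for small $\ep$.
\end{proof}

\begin{Lem}\label{transfer}
Suppose that $\cY=\{Y_1,\ldots,Y_k\}$ gains mass on $\R^d$. Then the same holds for
\begin{enumerate}
\item every family $\cY'=\{Y_i+c_i\,\der_t\}$ of $\R^d\times\R$, with $c_i\in C^\infty(\R^d)$,
\item every larger family $\cY''=\{Y_1,\ldots,Y_k,\ldots,Y_m\}$ of $\R^d$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $A$ and $\psi$ be as in the definition, and let $\gamma(\tau)$ be the integral of $\det(A+\tau\nabla^2_\cY\psi)-\det A$. Since $\gamma(0)=0<\gamma(1)$, there is $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$ and $\int\gamma(\eta(t))\,dt>0$. The function $\psi_L(x,t)=\eta(t/L)\psi(x)$ has support of measure $O(L)$, and
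\[
A+\nabla^2_{\cY'}\psi_L=A+\eta(t/L)\,\nabla^2_\cY\psi+O(1/L).
\]
For large $L$ this matrix is positive definite, and the gain $L\int\gamma(\eta(t))\,dt+O(1)$ is positive.

For the second claim we use the block diagonal matrix $A_L=A\oplus LI_{m-k}$. Then $A_L+\nabla^2_{\cY''}\psi>0$ for large $L$, and
\[
L^{k-m}\big(\det(A_L+\nabla^2_{\cY''}\psi)-\det A_L\big)\to\det(A+\nabla^2_\cY\psi)-\det A
\]
uniformly as $L\to\infty$, with supports in a fixed compact set.
\end{proof}

\begin{The}\label{Thm:gain}
Every Carnot group $\G$ of corank at least two gains mass.
\end{The}

\begin{proof}
By the previous three lemmas, the families
\[
\{\der_x,\ (1-x^2/2)\der_y+\der_{t_1}+x\der_{t_2}\}\quad\mbox{and}\quad
\{\der_x,\ x\der_{y_1}+\der_{t_1},\ x\der_{y_2}+\der_{t_2}\}
\]
gain mass. The first one generates the Engel group, the only Carnot group with layers of dimensions $2,1,1$. The second one generates the group $\mathbb S$ of step two with generators $Y_0,Y_1,Y_2$, where $[Y_1,Y_2]=0$ and $[Y_0,Y_1]$, $[Y_0,Y_2]$ are independent. In both models the Lebesgue measure is a Haar measure.

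We claim that some elements of $V_1$ generate a subgroup $\G'$ having one of these two groups as a graded quotient of the same rank. Suppose first that $V_3\neq0$. If $[Y,[Y,Y']]=0$ for all $Y,Y'\in V_1$, then $[Y,[Y',Y'']]$ is alternating on $V_1$ and vanishes by the Jacobi identity, a contradiction. So two elements of $V_1$ generate an algebra of step at least three. Factoring out its layers beyond the third, and a hyperplane of the third, we obtain the Engel algebra.

Suppose now that $V_3=0$, so that $\dim V_2\ge2$. We choose $Y,Y',W,W'\in V_1$ with $[Y,W]$ and $[Y',W']$ independent. If the adjoint maps of these four elements have rank one, then $[Y,W']$ and $[Y',W]$ are multiples of both brackets, hence they vanish. In this case $\ad(Y+Y')$ has rank at least two. So there always exist $Y_0,Y_1,Y_2\in V_1$ with $[Y_0,Y_1]$ and $[Y_0,Y_2]$ independent. If $[Y_1,Y_2]$ is independent of these brackets, we factor it out. Otherwise $[Y_1,Y_2]=\alpha[Y_0,Y_1]+\beta[Y_0,Y_2]$, and we replace $Y_1,Y_2$ by the commuting pair $Y_1-\beta Y_0$, $Y_2+\alpha Y_0$. In both cases we obtain $\mathbb S$, and the claim is proved.

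By nilpotency, $\G'$ is reached from its quotient through finitely many central extensions by $\R$. In exponential coordinates each of them changes the generators as in Lemma~\ref{transfer}(1), therefore $\G'$ gains mass. A weak Malcev basis through the Lie algebra of $\G'$ gives a measure preserving diffeomorphism $(g,t)\mapsto\sigma(t)g$ of $\G'\times\R^d$ onto $\G$, see Section~1.2 of \cite{CG}. In these coordinates the generators of $\G'$ act only on $g$. They gain mass on $\G$ by Lemma~\ref{transfer}(1) with $c_i=0$. We complete them to a basis of $V_1$ and apply Lemma~\ref{transfer}(2).
\end{proof}

\section{Gain of mass implies infinite mass}\label{Sect:infinite}

Theorem~\ref{Thm:gain} provides a gain at only one matrix. The next lemma brings almost all the mass of a convex function close to any prescribed larger matrix.

\begin{Lem}\label{concentr}
Let $V$ be a nonempty bounded open set, let $u$ be smooth near $\overline V$ and suppose that $aI\le\nabla^2_\cX u<A'$ on $\overline V$, where $a>0$ and $A'$ is a constant matrix. For all $0<\eta<1$ and $\delta>0$ there is $w\in C_c^\infty(V)$ such that $|w|+|\nabla_\cX w|\le\delta$, $\nabla^2_\cX(u+w)\ge\frac{\eta a}4I$ on $V$ and
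\[
\det A'\ \big|\{x\in V:|\nabla^2_\cX(u+w)-A'|<\delta\}\big|\ge(1-\eta)^{m+1}\int_V\det\nabla^2_\cX u\,dx .
\]
\end{Lem}

\begin{proof}
For $\tau>1$ there is a smooth function of period one and mean one, with values in $[\eta/2,\tau]$, that is equal to $\tau$ on an interval of length $(1-\eta)/\tau$. We write it as $1+\ph_\tau''$, with $\ph_\tau$ periodic.

We choose finitely many small disjoint open cubes in $V$, with centres $x_l$, and smooth functions $0\le\zeta_l\le1$ compactly supported in them. Setting $A_l=\nabla^2_\cX u(x_l)$, we can require that
\begin{equation}\label{cubes}
\sum_l\det A_l\ |\{\zeta_l=1\}|>(1-\eta)\int_V\det\nabla^2_\cX u\,dx .
\end{equation}
Fix $l$. By simultaneous diagonalization, $A_l=\sum e_i\otimes e_i$ and $A'=\sum\tau_i\,e_i\otimes e_i$, for a basis $e_1,\ldots,e_m$ of $\R^m$ and numbers $1<\tau_i\le|A'|/a$. As the $X_i$ are independent, there are linear functions $z_i$ on $\R^n$ with $\nabla_\cX z_i(x_l)=e_i$, whose coefficients are bounded independently of the cube. On the $l$-th cube we define
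\[
w=\sigma^2\zeta_l\sum_{i=1}^m\ph_{\tau_i}(z_i/\sigma).
\]
If first the cubes and then $\sigma>0$ are small enough, then $|w|+|\nabla_\cX w|\le\delta$, and $\nabla^2_\cX(u+w)$ differs by less than $\min\{\delta,\eta a/4\}$ from
\[
\sum_{i=1}^m\big(1+\zeta_l\,\ph''_{\tau_i}(z_i/\sigma)\big)\,e_i\otimes e_i\ \ge\ \frac{\eta a}2\,I .
\]
The $z_i$ are linearly independent. Hence this sum equals $A'$ on a subset of $\{\zeta_l=1\}$ whose relative measure tends to $\prod_i\frac{1-\eta}{\tau_i}=(1-\eta)^m\det A_l/\det A'$ as $\sigma\to0$. We conclude by \eqref{cubes}.
\end{proof}

\begin{Pro}\label{cell}
Let $\cY$ generate a Carnot group of rank $m$ and corank at least two, and let $D$ be the Euclidean unit ball. There are $A>0$, $T\ge4$, $\delta>0$ and $\psi\in C_c^\infty(D)$ such that $A+\nabla^2_\cY\psi\ge3\delta I$ and the open set $E=\{\xi\in D:|A+\nabla^2_\cY\psi-TA|<\delta\}$ satisfies
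\[
T^{-m}<|E|/|D|\le1/3 .
\]
\end{Pro}

\begin{proof}
Let $A$ and $\psi_0$ be given by Theorem~\ref{Thm:gain}. After a dilation, $\psi_0$ is supported in $D$. If $z$ denotes the coordinates of the first layer, then $u=\frac12\langle Az,z\rangle+\psi_0$ has Hessian $A+\nabla^2_\cY\psi_0$. We choose $a>0$, $T\ge4$ and $\eta>0$ such that
\[
aI\le\nabla^2_\cY u<TA\quad\mbox{and}\quad(1-\eta)^{m+1}\int_D\det\nabla^2_\cY u>|D|\det A .
\]
We apply Lemma~\ref{concentr} with $A'=TA$ and $\delta=\eta a/12$, and we set $\psi=\psi_0+w$. This gives all the claims except the upper bound for $|E|$. For this we note that $A\ge3\delta I$, hence $(T-1)|E|\,A\le\int_D(A+\nabla^2_\cY\psi)=|D|\,A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(2)]
We fix a regular point $x_0\in U$ and apply Proposition~\ref{cell} to the group of Theorem~\ref{Thm:tangent}. We choose $\kappa<\kappa'$ in $(T^{-m},|E|/|D|)$, and then $0<p<m$ with $\kappa T^p>1$. Let $\psi_{x,t}=t^2\,\psi\circ\Psi_{x,t}^{-1}$, extended by zero outside $\Psi_{x,t}(D)$. By Theorem~\ref{Thm:tangent}, there is a neighbourhood $V\Subset U$ of $x_0$ such that, for $x\in V$ and small $t$,
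\begin{equation}\label{copy}
|(\nabla^2_\cX\psi_{x,t})\circ\Psi_{x,t}-\nabla^2_\cY\psi|<\delta\ \mbox{ on }D,\qquad
\kappa'\le\frac{|\Psi_{x,t}(E)|}{|\Psi_{x,t}(D)|}\le\frac12 .
\end{equation}
We take $\Lambda\ge1$ with $\nabla^2_\cX u_0<\Lambda A$ on $\overline V$ and set $\Lambda_j=\Lambda T^{j-1}$. For $j\ge1$ we construct strictly convex functions $u_j$ and nonempty open sets $U_j\subset V$ such that
\begin{equation}\label{induct}
|\Lambda_j^{-1}\nabla^2_\cX u_j-A|<\delta\quad\mbox{on }U_j
\end{equation}
and $|u_j-u_{j-1}|+|\nabla_\cX(u_j-u_{j-1})|\le2^{-j}\ep$. Lemma~\ref{concentr} with $A'=\Lambda A$ provides $u_1$ and $U_1$.

Suppose that $u_j$ and $U_j$ are given. The sets $\Psi_{x,t}(\overline D)$ are comparable with metric balls, so the Vitali covering theorem applies to them. Thus finitely many disjoint sets $\Psi_{x_l,t_l}(\overline D)\subset U_j$, with $t_l$ as small as we wish, cover a fraction at least $\kappa/\kappa'$ of $U_j$. We define
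\[
u_{j+1}=u_j+\Lambda_j\sum_l\psi_{x_l,t_l},\qquad U_{j+1}=\bigcup_l\Psi_{x_l,t_l}(E).
\]
The increment and its horizontal gradient are $O(\Lambda_j\max t_l)$, so they satisfy the required bound. By \eqref{copy} and \eqref{induct},
\[
\big|\Lambda_j^{-1}(\nabla^2_\cX u_{j+1})\circ\Psi_{x_l,t_l}-(A+\nabla^2_\cY\psi)\big|<2\delta\quad\mbox{on }D .
\]
Therefore $\nabla^2_\cX u_{j+1}\ge\delta\Lambda_jI$ on $U_j$, and $u_{j+1}$ is strictly convex. On $U_{j+1}$ we get $|\Lambda_{j+1}^{-1}\nabla^2_\cX u_{j+1}-A|<3\delta/T<\delta$. This completes the construction, and we have
\[
\overline{U_{j+1}}\subset U_j,\qquad\kappa|U_j|\le|U_{j+1}|\le|U_j|/2 .
\]

By induction on $i$, it follows that $\nabla^2_\cX u_i\ge\delta\Lambda_jI$ on $U_j$ for all $i\ge j$. The uniform limit $u$ of the sequence is $\cX$-convex. Near every point outside the compact negligible set $\bigcap_j\overline{U_j}$ the sequence is eventually constant. So $u$ is smooth there, and $\nabla^2_\cX u\ge\delta\Lambda_jI$ almost everywhere on $U_j$. The integrals on $U$ of both $\lambda(\nabla^2_\cX u_j)^p$ and $\lambda(\nabla^2_\cX u)^p$ are then at least $(\delta\Lambda)^p(\kappa T^p)^{j-1}|U_1|$, which tends to infinity.
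\end{proof}

\begin{Rem}\rm
In corank at least two, every measure $\det\nabla^2_\cX u_0\,dx+\mu$, with $\mu$ finite and nonnegative, is a weak limit of $\det\nabla^2_\cX v_j\,dx$ for strictly convex functions $v_j$ converging uniformly to $u_0$. Indeed, convex combinations of $u_0$ and $u_j$ raise the mass of $U$ by any prescribed amount. We approximate $\mu$ by finite sums of point masses and use this fact in small disjoint balls.
\end{Rem}

\section{Monge-Amp\`ere measures in corank one}\label{Sect:one}

Let $\omega$ be a constant skew symmetric $m\times m$ matrix. On $\R^m\times\R$ we consider the family $\cY$ given by
\begin{equation}\label{normal}
Y_j=\der_{z_j}+b_j\,\der_t,\qquad b_j=\sum_iz_i\,\omega_{ij}.
\end{equation}
For $\omega\ne0$ these are the generators of the groups $\He^l\times\R^d$, that are precisely the Carnot groups of corank one. We have $(Y_iY_ju)=\nabla^2_\cY u+u_t\,\omega$. The integral curves of constant combinations of the $Y_j$ are straight lines with constant speed, hence Euclidean convex functions are $\cY$-convex. We define
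\[
\cF[u]=\frac{\der}{\der\tau}\Big(\tau\det(\nabla^2_\cY u+\tau\omega)\Big)\Big|_{\tau=u_t}.
\]
For $A>0$ the eigenvalues of $A^{-1/2}\omega A^{-1/2}$ are imaginary. So for every $A\ge0$ the polynomial $\tau\mapsto\det(A+\tau\omega)$ is even, with nonnegative coefficients. It follows that $\cF[u]\ge\det\nabla^2_\cY u\ge0$ for smooth $\cY$-convex functions.

On Heisenberg groups the next proposition is due to \cite{GM1}, \cite{GT} and \cite{TZ}. We give a short proof that covers every $\omega$. Its last part is the argument of Trudinger and Wang \cite{TW}.

\begin{Pro}\label{positive}
If $K\subset\Omega$ is compact, then $\int_K\cF[u]\le C\sup_\Omega|u|^m$ for all smooth $\cY$-convex functions on $\Omega$. Moreover, $\cF$ extends to a Monge-Amp\`ere measure on $\Omega$.
\end{Pro}

\begin{proof}
Let $\theta=dt-\sum b_j\,dz_j$, so that $du=\sum Y_ju\,dz_j+u_t\theta$. Then
\[
dY_1u\wedge\cdots\wedge dY_mu\wedge d\Big(u-\sum_jz_jY_ju\Big)=u_t\det(\nabla^2_\cY u+u_t\omega)\,dz\wedge dt .
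\]
By Stokes' theorem, the integral of the right-hand side is not affected by compactly supported changes of $u$. We apply this to $u+\sigma t$, that has the same horizontal Hessian as $u$, and we differentiate at $\sigma=0$. We find that the integral of $\cF[u]$ has the same invariance.

Let $u,v$ be smooth and $\cY$-convex near a closed Euclidean ball $\overline B$, with $u>v$ on $\der B$ and $u<v$ on a smaller closed ball $\overline{B'}$. A regularized maximum $w$ of $u$ and $v$ is smooth and $\cY$-convex, equal to $u$ near $\der B$ and to $v$ on $B'$. Hence
\begin{equation}\label{compare}
\int_{B'}\cF[v]\le\int_B\cF[w]=\int_B\cF[u].
\end{equation}
If the balls have centre $x$ and radii $r$ and $2r$, and $|v|\le M$ with $M>0$, we can take $u=M(2r^{-2}|\cdot-x|^2-4)$. This proves the first claim.

Next, let $u_j$ and $v_j$ be smooth $\cY$-convex functions with the same locally uniform limit. Along a subsequence, $\cF[u_j]$ and $\cF[v_j]$ converge weakly to measures $\mu$ and $\mu'$. Let $g=|\cdot-x|^2-r^2$ and take concentric balls $B'\Subset\{g<0\}\Subset B\Subset\Omega$. For fixed $0<\ep<1$ and large $j$, \eqref{compare} gives
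\[
\int_{B'}\cF[v_j]\le\int_B\cF[u_j+\ep g]\le\int_B\cF[u_j]+C\ep .
\]
The second inequality holds because the middle term is a polynomial in $\ep$ of degree at most $m$, that is bounded on $[0,1]$ uniformly in $j$. Thus $\mu'(\{g<0\})\le\mu(\{g\le0\})$. By symmetry, $\mu$ and $\mu'$ agree on all balls whose boundary is negligible for both, so $\mu=\mu'$.

Every continuous $\cY$-convex function $u$ is a locally uniform limit of smooth ones, obtained by averaging its left translates. By the above, their measures have a limit $\mu[u]$ that does not depend on the approximation. A diagonal argument shows that $u\mapsto\mu[u]$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(1)]
Let $n=m+1$ and write locally the span of $\cX$ as the kernel of a one-form $\theta$. Let $\Omega_0$ be the dense open set where the rank of $d\theta$ on $\ker\theta$ is locally constant. By the Pfaff-Darboux theorem, see Chapter~II of \cite{EDS}, near each point of $\Omega_0$ there are coordinates in which $X_i=\sum_jg_{ij}Y_j$, with $\cY$ as in \eqref{normal} and $g$ smooth and invertible. Then
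\[
\nabla^2_\cX u=g\,\nabla^2_\cY u\;g^T+O(|\nabla_\cX u|).
\]
Let $u$ be smooth and $\cX$-convex, and let $M=\int_\Omega|u|$. By Theorem~\ref{Thm:MS}, on a smaller neighbourhood we have $|u|+|\nabla_\cX u|\le CM$. If $C'$ is large, then $v=u+C'M|z|^2$ satisfies there $0\le\nabla^2_\cX u\le g\,\nabla^2_\cY v\,g^T$. Proposition~\ref{positive} applied to $v$, and a finite covering of $K$, give \eqref{mass}. If $n=m$, we argue in the same way with the coordinate vector fields and the Euclidean estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:groups}]
Condition (3) means that the corank is at most one. It implies (1) and (2), by Theorem~\ref{Thm:main}(1), Proposition~\ref{positive} and the Euclidean theory. By dilation, every bounded open set of a Carnot group has a strictly convex function. If (3) fails, then the uniformly convergent sequence of Theorem~\ref{Thm:main}(2) has unbounded mass on $\overline U$, and this contradicts both (1) and (2).
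\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:hessian}]
The case $k=s=2$ is Lemma~4.1 of \cite{Tru}. In all other cases the free group of rank $k$ and step $s$ has corank at least two. Let $\pi$ be the homomorphism onto this group that annihilates the last $m-k$ generators. It is linear in exponential coordinates, and the horizontal Hessian of $u\circ\pi$ is that of $u$, bordered by zeros. So $\sigma_k$ of the former is the determinant of the latter. The functions $u_j\circ\pi$ violate \eqref{massk}, if $u_j$ is given by Theorem~\ref{Thm:main}(2) on a bounded neighbourhood of $\pi(\overline\Omega)$, with $U$ a small ball around the image of an interior point of $K$.
\end{proof}

\section{Anisotropic charts and decay of oscillations}\label{Sect:charts}

We turn to Theorem~\ref{Thm:Alek}, where we may assume $s\ge2$. Let $\F=\R^N$ be the free Carnot group of rank $m$ and step $s$, identified with its Lie algebra. We denote by $\cY$ its generators, by $Q$ its homogeneous dimension and by $\|\xi\|$ the sub-Riemannian distance from the origin for which $\cY$ is orthonormal. We set $\B_t=\{\|\xi\|<t\}$ and $\Delta=\sum Y_i^2$. Every invertible $m\times m$ matrix $S$ defines a linear automorphism $\alpha_S$ of $\F$ with $\alpha_SY_i=Y_i^S$, and
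\[
\alpha_S\alpha_T=\alpha_{ST},\qquad\|\alpha_S\xi\|\le|S|\,\|\xi\|,\qquad v(S):=|\det\alpha_S|=|\det S|^{Q/m}.
\]
Each $\xi\in\F$ is a Lie polynomial of degree at most $s$. Its value on a family $\cZ$ of $m$ vector fields is denoted by $\xi(\cZ)$.

The next statement contains the lifting and approximation theorems of Rothschild and Stein \cite{RS}, and the volume estimates of \cite{SC} and \cite{NSW}. A complete account is in \cite{BB}.

\begin{The}\label{Thm:RS}
Let the commutators of $\cX$ of length at most $s$ span $\R^n$ at $x_0$. On an open set $U\subset\R^n\times\R^{N-n}$, containing a compact neighbourhood $W$ of $(x_0,0)$, there are smooth vector fields $Z_i=X_i+\sum_k\lambda_{ik}\der_{t_k}$ with the following properties.
\begin{enumerate}
\item For $x\in W$, the maps $\Phi_x(\xi)=\exp(\xi(\cZ))(x)$ are diffeomorphisms on a fixed neighbourhood of the origin, and the distance of $\cZ$ between $x$ and $\Phi_x(\xi)$ is comparable with $\|\xi\|$.
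\item As $t\to0$, we have $(\Phi_x\circ\alpha_{tI})^*(tZ_i)=Y_i+O(t)$ with all derivatives on bounded sets, uniformly for $x\in W$.
\item Let $x\in\R^n$ be close to $x_0$, let $r$ be small and let $\tilde B_r$ be the ball of $\cZ$ with centre $(x,0)$. Then $|\{t:(y,t)\in\tilde B_r\}|$ is at most $c^{-1}r^Q/|B_{x,r}|$ for all $y$, and at least $c\,r^Q/|B_{x,r}|$ for $y\in B_{x,cr}$, with a fixed $c>0$.
\end{enumerate}
\end{The}

We use the smooth measure $d\nu=|\det D\Phi_y(0)|^{-1}dy$ near $W$, and the charts
\[
\Phi_{x,S}(\xi)=\Phi_x(\alpha_S\xi)=\exp(\xi(\cZ^S))(x).
\]
In this section and in the next one, $C$ denotes constants that only depend on $m$ and $s$.

\begin{Lem}\label{charts}
There is $C_*>0$, depending on $\cZ$ and $W$, such that the following holds if $x\in W$ and $C_*|S|^{s+1}|S^{-1}|^s\le\eta\le1$.
\begin{enumerate}
\item $\Phi_{x,S}$ is a diffeomorphism on $\B_{30}$. On this set $\|\Phi_{x,S}^*Z_i^S-Y_i\|_{C^2}\le\eta$ and $\Phi_{x,S}^*\nu=v(S)\,J\,d\xi$, with $|J-1|\le\eta/2$.
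\item If $y=\Phi_{x,S}(\zeta)$ and $\zeta\in\B_{10}$, then $x=\Phi_{y,S}(-\zeta)$. On $\B_{10}$ we have $\Phi_{y,S}=\Phi_{x,S}\circ P$, where
\[
\|P\|_{C^3}\le C,\qquad|P(\xi)-\zeta|\le C\|\xi\|,\qquad\|P(\xi)\|\le\|\zeta\|+\|\xi\|+1/4 .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
We write $S=tT$ with $t=|S|$. The linear map $\alpha_T$ has norm at most $C$, and its inverse has norm at most $C|T^{-1}|^s$. Pulling back Theorem~\ref{Thm:RS}(2) by $\alpha_T$, we get $\Phi_{x,S}^*Z_i^S=Y_i+O(t|T^{-1}|^s)$ with all derivatives on bounded sets. Moreover $J=1+O(t)$, and $t\le t|T^{-1}|^s=|S|^{s+1}|S^{-1}|^s$. This proves (1).

The identity $x=\Phi_{y,S}(-\zeta)$ follows by reversing the flow. The point $P(\xi)$ is reached from $\zeta$ in unit time along the vector field $\xi(\Phi_{x,S}^*\cZ^S)$, whose size is at most $C\|\xi\|$. If $C_*$ is large, then $P$ is as close as we wish in $C^3$ to the left translation by $\zeta$. This proves (2).
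\end{proof}

We fix a nonnegative $\chi\in C_c^\infty(\B_1)$ with integral one, that is positive on $\overline{\B}_{1/2}$. For a finite nonnegative measure $\sigma$ on $\B_3$ we set $a(\sigma)=\sigma(\chi)$ and
\begin{align*}
d(\sigma)&=\sup\Big\{\Big|\sigma(\phi)-a(\sigma)\int\phi\Big|:\ \phi\in C_c^\infty(\B_3),\ \|\phi\|_{C^3}\le1\Big\},\\
e(\sigma)&=\sup\big\{\sigma(\Delta\theta):\ \theta\in C_c^\infty(\B_1),\ \|\theta\|_{C^3}\le1\big\}.
\end{align*}
Thus $d$ and $e$ measure how far $\sigma$ is from being constant and from being harmonic. Testing with a cut-off function, we see that
\begin{equation}\label{ade}
e+\sigma(\B_2)\le C(a+d)\quad\mbox{and}\quad a+d\le C\sigma(\B_3).
\end{equation}
Quotients by $a+d$ are taken to be zero when $a+d=0$, that is, when $\sigma=0$. We have the following decay estimate of Campanato type.

\begin{Lem}\label{decay}
There is $0<\rho\le e^{-s}/100$, only depending on $m$ and $s$, with the following property. Let $|T|\le2\rho$ and $|T^{-1}|\le2/\rho$. Let $a',d'$ refer to the measure $\sigma'(\phi)=\sigma(\phi_T)$, where $\phi_T=v(T)^{-1}\phi\circ\alpha_T^{-1}$. Then
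\[
\frac{d'^2}{a'+d'}\le\frac12\,\frac{d^2}{a+d}+C\,\frac{e^2}{a+d}.
\]
\end{Lem}

\begin{proof}
In this proof only the constants $C_\rho$ depend on $\rho$. Let $\Gamma$ be the fundamental solution of $\Delta$, that is locally integrable and smooth outside the origin, \cite{Fol}. Let $\phi\in C_c^\infty(\B_3)$ with $\|\phi\|_{C^3}\le1$. Then $\phi_T$ is supported in $\B_{6\rho}$ and $\|\phi_T\|_{L^1}\le C$. The function
\[
w(\xi)=\int\phi_T(\zeta)\,\Gamma(\zeta^{-1}\xi)\,d\zeta=\int\phi_T(\xi\zeta^{-1})\,\Gamma(\zeta)\,d\zeta
\]
solves $\Delta w=\phi_T$. The second formula gives $\|w\|_{C^3(\B_1)}\le C_\rho$. The first one shows that $w-\Gamma\int\phi$ has $C^4$-norm at most $C\rho$ on $\B_1\setminus\B_{1/4}$.

Fix $\eta\in C_c^\infty(\B_1)$ equal to one on $\B_{1/2}$. Then $\phi_T=\Delta(\eta w)+\tilde\phi$, where $\tilde\phi=-2\langle\nabla_\cY\eta,\nabla_\cY w\rangle-w\Delta\eta$. We have $\int\tilde\phi=\int\phi$ and $\|\tilde\phi\|_{C^3}\le C(|\int\phi|+\rho)$. Therefore
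\[
\Big|\sigma'(\phi)-a\int\phi\Big|\le C\Big(\Big|\int\phi\Big|+\rho\Big)d+C_\rho\,e .
\]
We apply this to fixed multiples of $\chi$ and of $\phi-\chi\int\phi$. For some $C_0\ge1$ we obtain
\[
|a'-a|\le C_0d+C_\rho e\quad\mbox{and}\quad d'\le\tau:=C_0\rho\,d+C_\rho e .
\]
The first inequality gives $a+d\le a'+2\tau/\rho\le2(a'+\tau)/\rho$. Since $t\mapsto t^2/(a'+t)$ is increasing,
\[
\frac{d'^2}{a'+d'}\le\frac{\tau^2}{a'+\tau}\le\frac{4C_0^2\rho\,d^2+4\rho^{-1}C_\rho^2\,e^2}{a+d}.
\]
It remains to choose $\rho$ with $4C_0^2\rho\le1/2$.
\end{proof}

\section{Entropy and lower estimates for the determinant}\label{Sect:entropy}

Let $W'$ be a compact neighbourhood of $(x_0,0)$ in the interior of $W$. We denote by $\mathcal C_r$ the convex set of all $w\in C^2(U)$ such that
\[
|w|\le r^2,\qquad|\nabla_\cZ w|\le r,\qquad I+\nabla^2_\cZ w>0 .
\]
The aim of this section is the following result.

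\begin{The}\label{Thm:free}
There are $q\ge1$, only depending on $m$ and $s$, and $R>0$ such that the following holds. Let $0<r<R$, let $\Sigma\subset W'$ be compact and let $F\in C(\Sigma)$ be positive, with $\int_\Sigma F^qd\nu\le r^Q$. Then some $w\in\mathcal C_r$ satisfies $\det(I+\nabla^2_\cZ w)\ge F/C$ on $\Sigma$.
\end{The}

We first prove this inequality in the mean, with respect to a fixed probability measure $\mu$ on $\Sigma$. Let $\ep>0$ be a small number, that will only depend on $m$ and $s$. The constants $C$ are independent of it. Let $r_j=\rho^jr$ and $w_0=0$. Given $w_j\in C^2(U)$ with $A_j=I+\nabla^2_\cZ w_j>0$, for $x\in W$ we set
\begin{gather*}
S_j(x)=r_jA_j(x)^{-1/2},\qquad\Phi_{j,x}=\Phi_{x,S_j(x)},\qquad v_j(x)=v(S_j(x)),\\
V_j(x,t)=\Phi_{j,x}(\B_t),\qquad\sigma_{j,x}(\phi)=\frac1{v_j(x)}\int\phi\circ\Phi_{j,x}^{-1}\,d\mu .
\end{gather*}
Let $a_j(x),d_j(x),e_j(x)$ be the quantities associated with $\sigma_{j,x}$, and let $\beta_j=e_j/(a_j+d_j)$. By \eqref{ade}, $\beta_j\le C$. We choose $\theta_{j,x}\in C_c^\infty(\B_1)$ with
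\[
\|\theta_{j,x}\|_{C^3}\le1\quad\mbox{and}\quad\sigma_{j,x}(\Delta\theta_{j,x})\ge e_j(x)/2 .
\]
Taking the first suitable element of a countable dense family makes the choice measurable in $x$. We define
\begin{equation}\label{step}
w_{j+1}=w_j+\ep r_j^2\int\beta_j(x)\;\theta_{j,x}\circ\Phi_{j,x}^{-1}\;\frac{d\nu(x)}{v_j(x)} .
\end{equation}
The sets $V_j(x,t)$ will have Euclidean diameter $O(r2^{-j})$, and $\sigma_{j,x}$ vanishes on $\B_3$ unless $V_j(x,3)$ meets $\Sigma$. So all points that contribute to the integrals below lie within distance $O(r)$ of $\Sigma$. We take $R\le1/C_*$ so small that they are in the interior of $W$.

Let $H_{j,x}$ be the Hessian of $\theta_{j,x}\circ\Phi_{j,x}^{-1}$ with respect to $\cZ^{S_j(x)}$. It is supported in $V_j(x,1)$, and by \eqref{change}
\begin{equation}\label{increment}
A_{j+1}(y)-A_j(y)=\ep\int\beta_j(x)\,A_j(x)^{1/2}H_{j,x}(y)\,A_j(x)^{1/2}\,\frac{d\nu(x)}{v_j(x)} .
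\end{equation}
We also set
\[
b_j(y)=\int\beta_j(x)\,{\bf 1}_{V_j(x,2)}(y)\,\frac{d\nu(x)}{v_j(x)},\qquad h_j=\sum_{i<j}2^{i-j}b_i .
\]
We write $A\sim B$ if $e^{-1/5}A\le B\le e^{1/5}A$. Notice that $e^{3/5}<2$.

\begin{Lem}\label{slow}
If $\ep$ is small, then all $w_j$ are well defined and belong to $\mathcal C_r$, and Lemma~\ref{charts} applies to $S_j(x)$ with $\eta=2^{-j}$. Moreover,
\begin{gather}
|A_j(x)^{-1/2}A_j(y)A_j(x)^{-1/2}-I|\le C\ep h_j(y)\quad\mbox{for }y\in V_j(x,3),\label{slow1}\\
\int{\bf 1}_{V_j(x,3)}(y)\,\frac{d\nu(x)}{v_j(x)}\le C,\label{overlap}\\
|A_j^{-1/2}A_{j+1}A_j^{-1/2}-I|\le C\ep b_j .\label{slow2}
\end{gather}
In particular $b_j,h_j\le C$, $A_{j+1}\sim A_j$, and $A_j(y)\sim A_j(x)$ for $y\in V_j(x,3)$.
\end{Lem}

\begin{proof}
Suppose that the three estimates and their consequences hold for all indices $i<j$. Then $e^{-j/5}I\le A_j\le e^{j/5}I$, hence
\[
C_*|S_j|^{s+1}|S_j^{-1}|^s\le\rho^je^{(2s+1)j/10}\le2^{-j}
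\]
and Lemma~\ref{charts} applies. In particular, $H_{i,z}\circ\Phi_{i,z}$ has $C^1$-norm at most $C$ for $i\le j$.

Let $y=\Phi_{j,x}(\xi)$ with $\xi\in\B_3$. Let $i<j$ and let $V_i(z,1)$ contain $x$ or $y$. Since $|S_i(x)^{-1}S_j(x)|\le1$, we have $y\in V_i(x,3)$, so $A_i(y)\sim A_i(x)$. Thus $A_i(z)$ is joined to $A_j(x)$ by at most $j-i+2\le3(j-i)$ relations $\sim$, and
\begin{equation}\label{chain}
A_i(z)\le2^{j-i}A_j(x).
\end{equation}
Setting $S=S_i(z)$ and $T=S^{-1}S_j(x)$, it follows that $|T|\le(2\rho)^{j-i}$. We have $y=\Phi_{x,S}(\alpha_T\xi)$ and $x=\Phi_{y,S}(-\alpha_T\xi)$. By Lemma~\ref{charts}(2), both points lie in $V_i(z,2)$, and their coordinates in the chart $\Phi_{i,z}$ differ by at most $C(2\rho)^{j-i}$. We have shown that, for every $z$,
\[
|H_{i,z}(y)-H_{i,z}(x)|\le C(2\rho)^{j-i}\,{\bf 1}_{V_i(z,2)}(y).
\]
We insert this in \eqref{increment}, use \eqref{chain} and sum over $i<j$. Since $4\rho\le1/2$, we get \eqref{slow1}. As $h_j\le C$, for small $\ep$ this gives $A_j(y)\sim A_j(x)$.

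Consequently, $y\in V_j(x,3)$ implies that $x\in V_j(y,6)$ and that $v_j(x)$ and $v_j(y)$ are comparable. Since $\nu(V_j(y,6))\le Cv_j(y)$, we obtain \eqref{overlap}, hence $b_j\le C$. Now \eqref{slow2} follows from \eqref{increment}, and $A_{j+1}\sim A_j$ for small $\ep$. The constants in these estimates come only from Lemma~\ref{charts} and from the relations $\sim$, so they do not grow with $j$.

Finally, \eqref{step} gives $|w_{j+1}-w_j|\le C\ep r_j^2$ and $|\nabla_\cZ(w_{j+1}-w_j)|\le C\ep r_je^{j/10}$. Summing, we get $w_j\in\mathcal C_r$ for all $j$.
\end{proof}

We now introduce
\[
\cD_j=\int\frac{d_j^2}{a_j+d_j}\,d\nu,\qquad\cE_j=\int\frac{e_j^2}{a_j+d_j}\,d\nu .
\]
By \eqref{ade} and \eqref{overlap}, $\cD_j$, $\cE_j$ and $\int a_jd\nu$ are at most $C$. The measures $\sigma_{j,x}$ and $\sigma_{j+1,x}$ are related as in Lemma~\ref{decay}, with $T=S_j(x)^{-1}S_{j+1}(x)$. Hence $\cD_{j+1}\le\cD_j/2+C\cE_j$, and for every $J$
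\begin{equation}\label{DE}
\sum_{j<J}\cD_j\le C+C\sum_{j<J}\cE_j .
\end{equation}

\begin{Lem}\label{logdet}
If $\ep$ is small, then $\displaystyle\int\log\det A_J\,d\mu\ge\frac\ep4\sum_{j<J}\cE_j-C$ for every $J$.
\end{Lem}

\begin{proof}
By the Cauchy-Schwarz inequality, \eqref{overlap} and \eqref{ade},
\[
\int b_j^2\,d\mu\le C\int\beta_j(x)^2\,\sigma_{j,x}(\B_2)\,d\nu(x)\le C\cE_j .
\]
From \eqref{slow2} we get
\[
\log\det A_{j+1}-\log\det A_j\ge\tr\big(A_j^{-1}(A_{j+1}-A_j)\big)-C\ep^2b_j^2 .
\]
For $y\in V_j(x,1)$, \eqref{slow1} and Lemma~\ref{charts}(1) give
\[
\tr\big(A_j(y)^{-1}A_j(x)^{1/2}H_{j,x}(y)A_j(x)^{1/2}\big)\ge(\Delta\theta_{j,x})(\Phi_{j,x}^{-1}y)-C\ep h_j(y)-C2^{-j}.
\]
Using \eqref{increment} and the choice of $\theta_{j,x}$, we conclude that
\[
\int(\log\det A_{j+1}-\log\det A_j)\,d\mu\ge\frac\ep2\,\cE_j-C\ep^2\int(b_j^2+h_j^2)\,d\mu-C2^{-j}.
\]
Since $\sum_{j<J}h_j^2\le\sum_{j<J}b_j^2$, the claim follows by summation.
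\end{proof}

From now on $\ep$ is fixed. We define the entropy of $\mu$ at the $j$-th scale by means of the kernels
\[
k_j(x,y)=\frac{\chi(\Phi_{j,x}^{-1}y)}{v_j(x)},\qquad\pi_j(x,y)=\frac{k_j(x,y)}{\int k_j(x',y)\,d\nu(x')} .
\]
The last denominator lies between $1/C$ and $C$. This follows from \eqref{overlap} and from the fact that $x'\in V_j(y,1/4)$ implies $y\in V_j(x',1/2)$. We set
\[
\mu_j(x)=\int\pi_j(x,y)\,d\mu(y),\qquad\nu_j(x)=\int\pi_j(x,y)\,d\nu(y),\qquad g_j=\frac{\mu_j}{\nu_j},
\]
and $\cH_j=\int\mu_j\log g_j\,d\nu$. Notice that $\int\mu_j\,d\nu=1$, $1/C\le\nu_j\le C$ and $a_j/C\le g_j\le Ca_j$.

\begin{Lem}\label{entropy}
For every $j$ we have $\cH_{j+1}-\cH_j\le C\cD_j+C4^{-j}$.
\end{Lem}

\begin{proof}
Let $G(y)=\int\pi_{j+1}(x',y)\,g_{j+1}(x')\,d\nu(x')$, so that $\int G\,d\nu=1$. Using $\log t\le t-1$, we get
\begin{align*}
\cH_{j+1}-\cH_j&=\iiint\pi_j(x,y)\,\pi_{j+1}(x',y)\log\frac{g_{j+1}(x')}{g_j(x)}\,d\nu(x')\,d\nu(x)\,d\mu(y)\\
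&\le\int\Theta(x)\,d\nu(x),
\end{align*}
where
\[
\Theta(x)=\frac1{g_j(x)}\int\pi_j(x,\cdot)\,G\,d\mu-\int\pi_j(x,\cdot)\,G\,d\nu
\]
and the first term is zero if $g_j(x)=0$. We fix $x$ with $g_j(x)>0$. We write $a,d,g,v,S,\Phi$ for the objects with index $j$ at $x$, and we set $d_*=d+2^{-j}a$. By Lemma~\ref{charts}(1), every $\phi\in C_c^\infty(\B_3)$ satisfies
\begin{equation}\label{test}
\Big|\int\phi\circ\Phi^{-1}\,(d\mu-a\,d\nu)\Big|\le C\,v\,d_*\,\|\phi\|_{C^3}.
\end{equation}

Let $i\in\{j,j+1\}$ and let $V_i(x',1)$ meet $V_j(x,3)$. Then $A_i(x')$ and $A_j(x)$ are joined by three relations $\sim$, so $T=S^{-1}S_i(x')$ satisfies $|T|\le2\rho^{i-j}$ and $|T^{-1}|\le C$. Lemma~\ref{charts}(2) gives $x=\Phi_{x',S}(\zeta)$ with $\zeta\in\B_6$. Hence $x'\in V_j(x,6)$, and $\Phi=\Phi_{x',S}\circ P$ on $\B_3$. It follows that
\[
k_i(x',\Phi(\cdot))=v_i(x')^{-1}\,\chi\circ\alpha_T^{-1}\circ P
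\]
has norm at most $C/v$ in $C^3(\B_3)$. Since $\nu(V_j(x,6))\le Cv$, the denominator of $\pi_i$, composed with $\Phi$, is bounded in $C^3(\B_3)$. Therefore
\begin{equation}\label{kernel}
\|\pi_i(x',\Phi(\cdot))\|_{C^3(\B_3)}\le(C/v)\,{\bf 1}_{V_j(x,6)}(x')\quad\mbox{for all }x'.
\end{equation}

If $V_{j+1}(x',1)$ meets $V_j(x,1)$, then it is contained in $V_j(x,2)$, by two applications of Lemma~\ref{charts}(2). For these $x'$, \eqref{test} and \eqref{kernel} give $|g_{j+1}(x')-a|\le Cd_*$. In the same way, $|g-a|\le Cd_*$. Since $\int\pi_{j+1}(x',y)\,d\nu(x')=1$, we deduce from \eqref{kernel} that
\[
\|G\circ\Phi-g\|_{C^3(\B_1)}\le Cd_* .
\]
In particular, $\Theta(x)\le\nu_j(x)\sup_{V_j(x,1)}G\le C(a+d)$. On the other hand, $\pi_j(x,\cdot)$ has integral zero with respect to $d\mu-g\,d\nu$. Using \eqref{test} once more, we obtain
\[
\Theta(x)=\frac1g\int\pi_j(x,\cdot)\,(G-g)\,(d\mu-g\,d\nu)\le C\,\frac{d_*^2}{a}.
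\]
We use the first bound if $d>a$, and the second one if $d\le a$. In both cases $\Theta(x)\le Cd^2/(a+d)+C4^{-j}a$. This also holds if $g_j(x)=0$, and an integration in $x$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:free}]
Joining Lemma~\ref{entropy}, \eqref{DE} and Lemma~\ref{logdet}, we find $q\ge1$, only depending on $m$ and $s$, such that
\[
\cH_J-\cH_0\le q\int\log\det A_J\,d\mu+C\quad\mbox{for every }J .
\]
Since $v_0=r^Q$, we have $\cH_0\le\log(Cr^{-Q})$. We extend $F$ to a positive continuous function on $U$. By Jensen's inequality,
\[
q\int\mu_J\log F\,d\nu-\cH_J=\int\mu_J\log\frac{F^q\nu_J}{\mu_J}\,d\nu\le\log\Big(C\int_{\{\mu_J>0\}}F^q\,d\nu\Big).
\]
As $J\to\infty$, the measures $\mu_J\,d\nu$ converge weakly to $\mu$, and their supports lie in shrinking neighbourhoods of $\Sigma$. So the last integral is at most $2r^Q$ for large $J$. We have proved that, for every probability measure $\mu$ on $\Sigma$, some $w\in\mathcal C_r$ satisfies
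\begin{equation}\label{mean}
\int\log\det(I+\nabla^2_\cZ w)\,d\mu\ge\int\log F\,d\mu-C_1,
\end{equation}
where $C_1$ only depends on $m$ and $s$.

Consider the functions $h\in C(\Sigma)$ such that $h\le\log\det(I+\nabla^2_\cZ w)$ for some $w\in\mathcal C_r$. They form a convex set, because $\log\det$ is concave. Suppose that it does not meet the open convex set $\{h\in C(\Sigma):h>\log F-C_1-1\}$. The Hahn-Banach theorem then separates the two sets by a nonzero measure. This measure is nonnegative, since the second set is stable under addition of nonnegative functions. Once normalized, it contradicts \eqref{mean}. So the two sets meet, and this is our claim.
\end{proof}

\section{Aleksandrov estimates for H\"ormander vector fields}\label{Sect:Alek}

It remains to return from the lifted vector fields to $\cX$. Constants may now depend on $\cX$ and $K$.

\begin{The}\label{Thm:sub}
Let $\cX$, $K$ and $s$ be as in Theorem~\ref{Thm:Alek}, and let $q$ be given by Theorem~\ref{Thm:free}. There are $C,R>0$ such that the following holds for $x\in K$ and $0<r<R$. If $\Sigma\subset B_{x,r}$ is compact and $F\in C(\Sigma)$ is positive, with $\int_\Sigma F^q\le|B_{x,r}|$, then there is $v\in C^2(B_{x,2r})$ such that $|v|\le Cr^2$, $\nabla^2_\cX v>0$, and $\det\nabla^2_\cX v\ge F$ on $\Sigma$.
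\end{The}

\begin{proof}
By compactness, we may assume that $x$ is close to a point $x_0$ as in Theorem~\ref{Thm:RS}. For compactly supported $h$ we set $\langle h\rangle(y)=\int h(y,t)\,dt$, with $\langle h\rangle=h$ if $N=n$. An integration by parts gives
\[
X_i\langle h\rangle=\langle D_ih\rangle,\quad\mbox{where}\quad D_i=Z_i+\sum_k\der_{t_k}\lambda_{ik}.
\]
Let $c$ be as in Theorem~\ref{Thm:RS}(3). Transporting a fixed cut-off function by $\Phi_{(x,0),LrI}$, with $L$ large and fixed, we get $0\le\zeta\le1$ equal to one on $\tilde B_{2r/c}$ and supported in $\tilde B_{Cr}$, with $|D_i\zeta|\le C/r$ and $|D_kD_i\zeta|\le C/r^2$. By Theorem~\ref{Thm:RS}(3) and the doubling property, on $B_{x,2r}$ both $\langle\zeta\rangle$ and the measure of the fibres of $\tilde B_{Cr}$ are comparable with $r^Q/|B_{x,r}|$. Therefore $\eta=\zeta/\langle\zeta\rangle$ satisfies, on $B_{x,2r}$,
\[
\langle\eta\rangle=1,\qquad\langle|D_i\eta|\rangle\le C/r,\qquad\langle|D_kD_i\eta|\rangle\le C/r^2 .
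\]

Let $\tilde\Sigma$ be the part of the support of $\zeta$ that lies over $\Sigma$. Then $\int_{\tilde\Sigma}F^qd\nu\le Cr^Q$. Theorem~\ref{Thm:free}, applied to a fixed multiple of $F$, gives $w\in\mathcal C_r$ with $\det(I+\nabla^2_\cZ w)\ge F/C$ on $\tilde\Sigma$. The function $\psi=\langle\eta w\rangle$ satisfies $|\psi|\le r^2$ and
\[
X_kX_i\psi=\big\langle\eta\,Z_kZ_iw+Z_iw\,D_k\eta+Z_kw\,D_i\eta+w\,D_kD_i\eta\big\rangle .
\]
The last three terms have bounded integrals, hence $\nabla^2_\cX\psi+CI\ge\langle\eta\,(I+\nabla^2_\cZ w)\rangle$.

The $X_i$ are independent. So, for small $R$, the function $g=|\cdot-x|^2$ satisfies $\nabla^2_\cX g\ge I/C$ and $g\le Cr^2$ on $B_{x,2r}$. Thus $v_0=\psi+C'g$, with $C'$ large and fixed, satisfies $\nabla^2_\cX v_0\ge\langle\eta\,(I+\nabla^2_\cZ w)\rangle>0$. By the concavity of $\log\det$, we get $\det\nabla^2_\cX v_0\ge F/C$ on $\Sigma$. A fixed multiple of $v_0$ has the required properties.
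\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Alek}]
We may assume that $M=\sup_\Omega u^->0$. The set $\Sigma=\{u\le-M/2,\ \nabla^2_\cX u\ge0\}$ is a compact subset of $\Omega$. Take any $\Lambda>0$ with
\[
\Lambda^{mq}\,|B_{x,r}|>\int_\Sigma(\det\nabla^2_\cX u)^q .
\]
For small $\ep>0$, Theorem~\ref{Thm:sub} applies to $F=\Lambda^{-m}\det\nabla^2_\cX u+\ep$ and gives a function $v$ with $|v|\le Cr^2$. Suppose that $C\Lambda r^2<M/4$. Then the minimum of $u-\Lambda v$ on $\overline\Omega$ is attained at a point where $u\le-M/2$, hence in $\Omega$. At this point $\nabla^2_\cX u\ge\Lambda\nabla^2_\cX v>0$. So it belongs to $\Sigma$, and there $\det\nabla^2_\cX u\ge\Lambda^mF$, a contradiction. We conclude that $M\le4C\Lambda r^2$, and this proves \eqref{alek}.
\end{proof}

\begin{Cor}\label{Cor:ABP}
In the setting of Theorem~\ref{Thm:Alek}, let $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ and set $\|f\|=\big(|B_{x,r}|^{-1}\int_\Omega|f|^{mq}\big)^{1/(mq)}$.
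\begin{enumerate}
\item Let $(a_{ij})$ be any measurable field of positive definite symmetric matrices. If $\sum a_{ij}X_iX_ju\le f$ in $\Omega$ and $u\ge0$ on $\der\Omega$, then
\[
\sup_\Omega u^-\le Cr^2\,\big\|f^+/\det(a_{ij})^{1/m}\big\| .
\]
\item If $u$ and $v$ are $\cX$-convex and agree on $\der\Omega$, then
\[
\sup_\Omega|u-v|\le Cr^2\,\big\|(\det\nabla^2_\cX u)^{1/m}-(\det\nabla^2_\cX v)^{1/m}\big\| .
\]
\end{enumerate}
\end{Cor}

\begin{proof}
For nonnegative symmetric matrices we have $m(\det A\det B)^{1/m}\le\tr(AB)$ and $(\det A)^{1/m}+(\det B)^{1/m}\le\det(A+B)^{1/m}$. The first inequality and \eqref{alek} give (1). The second one and \eqref{alek}, applied to $u-v$ and to $v-u$, give (2).
\end{proof}

\end{document}
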